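# Transport Equation for a Metal with a Critical Charge Reservoir

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that two transport relaxation times, of the kind seen in the cuprate metals, arise in a solvable, charge-conserving Hamiltonian in which electrons exchange charge with a critical field of pairs. In a large-$N$ limit with one tuned parameter, the linear resistivity, the $T^2$ Hall cotangent and the modified Kohler rule hold down to zero temperature. We derive the transport equation and solve it for arbitrary $B/T^2$. Up to logarithms, the model also gives a constant thermopower and a thermal Hall conductivity proportional to $1/T$.

---

Optimally doped cuprate metals conduct as if their carriers had two lifetimes. The resistivity is linear in temperature, while the Hall angle [1] and the magnetoresistance [2] follow a slower, quadratic rate:

$$
\rho\propto T,\qquad \cot\theta_H\propto \frac{T^2}{W}+\Gamma_0,\qquad \frac{\Delta\rho}{\rho}\propto\theta_H^2 . \tag{1}
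$$

Here $\Gamma_0$ grows with the impurity concentration. The last relation is the modified Kohler rule.

Following Anderson [3], Coleman, Schofield and Tsvelik (CST) [4] wrote a transport equation in which quasiparticles of opposite charge-conjugation parity relax at rates $\Gamma_f\propto T$ and $\Gamma_s\propto T^2$. Both rates were inputs. Their collision term does not conserve charge, and they suggested that a coherent reservoir must take up the difference. They also predicted a thermal Hall conductivity proportional to $T^{-2}$, and noted that a $1/T$ law would refute the theory. Later measurements gave a Hall Lorenz number linear in $T$ [5], which corresponds to the $1/T$ law, although this result has been contested [6].

A derivation of (1) from a Hamiltonian has proved difficult. Theories based on anisotropic scattering [7], skew scattering [8], anomalous scaling [9] or probe holographic charges [10] take some temperature dependence as an input. Solvable models with random Yukawa couplings yield the linear resistivity [11], but give a superlinear Hall cotangent only in a crossover regime [12]. Holographic metals obey the first two laws within a window of temperature [13,14], and Ref. [14] notes that no controlled theory had produced both as $T\to0$.

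In this paper we build the charge reservoir into a Hamiltonian with temperature-independent couplings and calculate both rates. We find that the slow rate belongs to the reservoir, whose own current obeys all three laws (1) as $T\to0$. The fast rate is that at which electrons give up their charge to the reservoir. Table I compares the results with CST and with experiment.

Our calculation draws on the theory of Gaussian pair fluctuations [15,16] and of bosons damped by local baths [17]. A $1/T$ pair conductivity is known as a small correction near a pair-breaking transition [18,19]. Charged bosons have also been proposed as the source of the linear resistivity, with the Hall effect left to the electrons [20]. A bipolaron theory obtained the first two laws from a density proportional to $T$, produced by localization, and a $T^2$ rate [21]. The new step here is to obtain such a density and such a rate from a single Hamiltonian, together with the magnetoresistance and the thermal coefficients.

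Consider a two-dimensional mesh, finer than any other length, carrying $M$ boson fields $\phi_l$ of charge $q=2e$. At each site $R$, each boson is attached to $N$ channels of immobile fermions:

$$
H_o=\sum_l \phi_l^\dagger\Big[E_b+\frac{(\vec p-q\vec A)^2}{2m_b}\Big]\phi_l+H_d+\frac{V}{\sqrt N}\sum_{R,l,a}\big(\phi^\dagger_{Rl}\,d_{Rla\downarrow}d_{Rla\uparrow}+{\rm h.c.}\big). \tag{2}
$$

The free Hamiltonian $H_d$ is diagonal in $R,l,a$. It makes each $d$ a resonant level with spectral density $D(\epsilon)=\Delta/[\pi(\epsilon^2+\Delta^2)]$. We set $\hbar=k_B=1$, take $e>0$, measure energies from the fixed chemical potential, and neglect Zeeman terms. Since the conversion vertex is on-site, $H_o$ is gauge invariant and conserves charge locally. Mobile electrons will be added below.

Integrating out the $d$ fermions generates vertices with $2k$ boson legs of order $N^{1-k}$. As $N\to\infty$ the bosons therefore become Gaussian, with an on-site self-energy. In the Landau level $\epsilon_n=\Omega(n+\tfrac12)$, where $\Omega=qB/m_b$, the retarded propagator is

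$$
G_n(\omega)=\frac1{\epsilon_n-z(\omega)},\qquad z=\omega-E_b+V^2\chi,\qquad
\chi(\omega)=\int d\epsilon\,\frac{D(\epsilon)\tanh(\epsilon/2T)}{\epsilon-\omega-i\Delta}. \tag{3}
$$

The local pair susceptibility $\chi$ is smooth and has no Cooper logarithm. Its imaginary part has the sign of $\omega$ and falls as $\omega^{-2}$ at high frequency. The Sommerfeld expansion gives $\chi\simeq 1/(\pi\Delta)-\pi T^2/(3\Delta^3)+i\omega/(\pi\Delta^2)$, so that

$$
z=-r+(1+ib)\,\omega+O(\omega^2,\omega T^2),\qquad
r=r_0+\frac{\pi^2 b}{3\Delta}T^2+O(T^4). \tag{4}
$$

Here $b=V^2/(\pi\Delta^2)$ and $r_0=E_b-V^2/(\pi\Delta)$. Our one tuning is to place the system at, or just on the normal side of, the critical point $r_0=0$. We then let $T\to0$ with $r_0/T^2$ and $h=\Omega/r$ fixed.

Since $r\ll T$, the soft modes are classical. They obey the Langevin equation $\dot\phi=-\lambda(\underline{\mathcal E}\phi-\xi)$, where

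$$
\underline{\mathcal E}=r+\frac{(\vec p-q\vec A)^2}{2m_b},\qquad \lambda=\frac{b+i}{1+b^2},
$$

and $\xi$ is white noise of strength $2bT$. The distribution matrix $\underline f=\langle\phi\phi^\dagger\rangle$ then satisfies

$$
\dot{\underline f}+\frac{i}{1+b^2}\,[\underline{\mathcal E},\underline f]
=-\tfrac12\big\{\underline\Gamma,\ \underline f-T\underline{\mathcal E}^{-1}\big\},
\qquad \underline\Gamma=\frac{2b}{1+b^2}\,\underline{\mathcal E}. \tag{5}
$$

The collision term has the anticommutator form used by CST, but the relaxation matrix is now calculated. Its lowest eigenvalue in zero field is

$$
\Gamma_s=\Gamma_0+\frac{T^2}{W},\qquad W=\frac{3(1+b^2)\Delta}{2\pi^2b^2},\qquad \Gamma_0=\frac{2b\,r_0}{1+b^2}. \tag{6}
$$

Removing a small fraction $c$ of the channels at each site shifts $r_0$ by $cb\Delta$. Pair breaking of this kind thus adds a constant to $\Gamma_s$, as in (1).

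To solve (5), we write $\underline f=T\underline{\mathcal E}^{-1}+\underline g$ and apply an electric field of frequency $\nu\ll T$ through $\vec A(t)$, so that $\dot{\underline{\mathcal E}}=q\vec v\cdot\vec E$. With $\mathcal E_n=r+\epsilon_n$, the linear response is

$$
g_{mn}=\frac{qT\,(\vec v\cdot\vec E)_{mn}}{\mathcal E_m\mathcal E_n\,(\lambda\mathcal E_m+\lambda^*\mathcal E_n-i\nu)} .
$$

The current is $q\,{\rm Tr}\,\vec v\,\underline g$. Each level holds $m_b\Omega/2\pi$ states per unit area, and $|(v_x)_{n+1,n}|^2=(n+1)\Omega/2m_b$. For $\hat\sigma=\sigma_{xx}-i\sigma_{xy}$ we obtain

$$
\hat\sigma(\nu)=\frac{Mq^2T\Omega^2}{2\pi}\sum_{n\ge0}\frac{n+1}{\mathcal E_n\mathcal E_{n+1}\,(\lambda\mathcal E_{n+1}+\lambda^*\mathcal E_n-i\nu)} . \tag{7}
$$

This has the form of the Aslamazov–Larkin conductivity with a complex relaxation constant [15,16]. Here it is the whole conductivity of $H_o$ rather than a correction.

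A classical equation might seem inadequate as $T\to0$, so we now show that the d.c. value of (7) is the limit of the exact quantum result. At $N=\infty$ the Kubo formula is a single bubble. It reads $\hat\sigma=[K(\nu)-K(0)]/i\nu$, with

$$
K(\nu)=\frac{Mq^2\Omega^2}{2\pi}\sum_n(n+1)\int\frac{d\omega}{\pi}\,n_B(\omega)\Big[G_{n+1}(\omega+\nu)\,{\rm Im}\,G_n(\omega)+{\rm Im}\,G_{n+1}(\omega)\,G_n^*(\omega-\nu)\Big]. \tag{8}
$$

Let $G=(\epsilon-z)^{-1}$ and $z''={\rm Im}\,z$, and let $\langle\ \rangle_n$ denote an average over $\epsilon_n<\epsilon<\epsilon_{n+1}$. Define

$$
\begin{aligned}
\Phi_n&=G_{n+1}G_n^*+\Omega^{-1}\big[G_{n+1}-G_n^*-\langle G-G^*\rangle_n\big]\\
&=\frac{2iz''}{\Omega}\big[G_{n+1}G_n^*-\langle|G|^2\rangle_n\big]\\
&=\frac{4z''^2}{\Omega}\big[G_{n+1}|G_n|^2-\langle G|G|^2\rangle_n\big].
\end{aligned} \tag{9}
$$

The three forms agree because $G-G^*=2iz''|G|^2$ and $\langle G^2\rangle_n=G_nG_{n+1}$. Differentiating the first form shows that the $\nu$-derivative of the bracket in (8), at $\nu=0$, equals $(i/2)\,\partial_\omega\Phi_n$. An integration by parts then gives the exact d.c. conductivity

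$$
\hat\sigma=Mq^2\int d\omega\,(-n_B')\,\mathcal T(\omega),\qquad
\mathcal T=\frac{\Omega^2}{4\pi^2}\sum_n(n+1)\,\Phi_n . \tag{10}
$$

Choose a small, fixed $\omega_0$. For $|\omega|<\omega_0$, Eq. (4) and $b>0$ imply $|G|\le C/(\epsilon+r+|\omega|)$ for all $\epsilon\ge0$, where $C$ denotes a constant independent of $T$ and $B$. The last bracket in (9) is at most $3\Omega\max|G|^4$, with the maximum taken over $[\epsilon_n,\epsilon_{n+1}]$. Summing over $n$ gives

$$
|\mathcal T(\omega)|\le \frac{C\,\omega^2}{(r+|\omega|)^2}. \tag{11}
$$

For $|\omega|>\omega_0$, $\mathcal T$ grows at most as a power, so these frequencies make an exponentially small contribution.

Now put $\omega=rw$. The function $\mathcal T$ depends only on $z/\Omega$. Also $-n_B'\le T/\omega^2$, and the ratio of the two sides tends to one at fixed $w$. By (11), the integrand of $r\hat\sigma/T$ is bounded by a constant times $(1+|w|)^{-2}$. Dominated convergence therefore allows us to replace $n_B$ by $T/\omega$, and $z$ by $-r+(1+ib)\omega$. The coefficient of $\Omega^k$ in $\mathcal T$ obeys (11) with an extra factor $(r+|\omega|)^{-k}$, so the same argument applies to each weak-field coefficient.

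After these replacements we can return to (8). There ${\rm Im}\,G_n/\pi\omega=b|G_n|^2/\pi$ is a Lorentzian of weight $1/\mathcal E_n$, with poles at $\mathcal E_n/(1\pm ib)$. Closing each contour where the other propagator is analytic, the integral in (8) becomes

$$
\frac{T\,X_n}{\mathcal E_n\mathcal E_{n+1}(X_n-\nu)},\qquad iX_n=\lambda\mathcal E_{n+1}+\lambda^*\mathcal E_n .
$$

This reproduces (7). We have thus established that, as $T\to0$,

$$
\hat\sigma=\sigma_b\,[F(h)+o(1)],\qquad \sigma_b=\frac{Me^2}{\pi}\frac{T}{\Gamma_s}, \tag{12}
$$

$$
F(h)=\sum_{k\ge1}\frac{2kh^2}{\big[(1+kh)^2-h^2/4\big]\,\big[1+kh+ih/2b\big]} . \tag{13}
$$

The Euler–Maclaurin formula, with $\int_0^\infty w\,dw/(1+w)^j=\tfrac12,\tfrac16,\tfrac1{12}$ for $j=3,4,5$, gives

$$
F=1-\frac{ih}{6b}-\frac{h^2}{24}\Big(3+\frac1{b^2}\Big)+O(h^3).
$$

Inverting the conductivity tensor and writing $\omega_H=\Omega/(1+b^2)$, we find

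$$
\rho=\frac{\pi}{Me^2}\frac{\Gamma_s}{T},\qquad
\cot\theta_H=\frac{3\Gamma_s}{\omega_H},\qquad
\frac{\Delta\rho}{\rho}=\frac{1+9b^2}{2}\,\theta_H^2 . \tag{14}
$$

At $r_0=0$ these are the three laws (1), with no logarithmic factors. The coefficient in the modified Kohler rule is independent of both $T$ and $\Gamma_0$. Beyond weak fields, the entire tensor $\rho_{ij}/T$ is a function of $B/T^2$. Since $F\propto1/h$ at large $h$, the magnetoresistance of $H_o$ becomes linear in $B$.

The physical picture is simple. There are about $m_br$ soft modes per unit area, and equipartition puts $T/r$ pairs in each. The density of slow carriers is therefore of order $m_bT$, whatever the value of $r$. Their mobility is proportional to $1/\Gamma_s$. The Hall angle and the magnetoresistance measure this mobility alone, whereas the conductivity contains the extra factor of $T$.

Let us turn to the thermal coefficients, defined as in Ref. [4] by $\vec j_e=\underline\sigma\vec E+\underline\beta\vec\nabla T$ and $\vec j_t=\underline\gamma\vec E+\underline\zeta\vec\nabla T$. A temperature gradient has two effects. It makes $\chi$ vary in space, which by itself leaves the system in equilibrium and produces only magnetization currents [22]. It also makes the occupation of the baths nonuniform, by $\vec\nabla n_B=-n_B'\,\omega\vec\nabla T/T$.

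Because the pair field is linear, each frequency responds independently, and its heat current is $\omega$ times its number current. The derivation of (10) holds for any occupation function, so it identifies $\mathcal T(\omega)$ as the response at frequency $\omega$. No additive constant is allowed, since at $\omega=0$ the baths decouple and there are no pair states. Hence

$$
\hat\beta=-\frac{Mq}{T}\int d\omega\,(-n_B')\,\omega\,\mathcal T,\qquad
\hat\zeta=-\frac{M}{T}\int d\omega\,(-n_B')\,\omega^2\,\mathcal T . \tag{15}
$$

Expanding the second form of (9) about the midpoint of each interval gives $\mathcal T=\mathcal T_{xx}-i\mathcal T_{xy}$, where in weak fields

$$
\mathcal T_{xx}=\frac{z''^2}{2\pi^2}\int_0^\infty\!\epsilon\,|G|^4\,d\epsilon,\qquad
\mathcal T_{xy}=\frac{\Omega z''^3}{3\pi^2}\int_0^\infty\!\epsilon\,|G|^6\,d\epsilon . \tag{16}
$$

Let $\ell=\ln(\sqrt{1+b^2}\,T/r)$, which grows as $\ln(W/T)$. The bound on $G$ shows that the pairs contribute only $\beta_{xx}=O(\ell)$, $\zeta_{xx}=O(T)$ and $\zeta_{xy}=O(\Omega\ell)$. The integral for $\beta_{xy}$ converges at $\omega\sim r$. Using

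$$
\int d\omega\,\frac{b^3\omega^2}{[(\mathcal E-\omega)^2+b^2\omega^2]^3}=\frac{\pi(1+3/b^2)}{8\mathcal E^3},
$$

we obtain $\beta_{xy}=-Me(1+3/b^2)h/24\pi$. For $b\to\infty$ this is the known Gaussian result [23].

We now add $N_e$ flavors of mobile electrons, which convert into pairs through a random on-site coupling:

$$
H_1=\sum_{j,\sigma}\psi^\dagger_{j\sigma}\Big[\frac{(\vec p-e\vec A)^2}{2m}-E_F\Big]\psi_{j\sigma}
+\frac1{\sqrt{MN_e}}\sum_{R,j,k,l}\big(u_{Rjkl}\,\phi^\dagger_{Rl}\psi_{Rk\downarrow}\psi_{Rj\uparrow}+{\rm h.c.}\big). \tag{17}
$$

The $u_{Rjkl}$ are independent complex Gaussian variables of zero mean and variance $u^2$. This is the construction of Ref. [11], moved to the pair channel. For $N_e,M\to\infty$ at fixed ratio, the self-consistent one-loop equations of that reference become exact. The self-energies are on-site and the velocities are odd under inversion. Vertex corrections and drag terms therefore vanish, and the electron and pair conductivities add.

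The electrons contribute to $z$ a term proportional to $N_e/M$. We take $N_e/M\to0$ with $N_eE_F/M$ fixed, which keeps the two conductivities comparable. Only the constant part of that term, which scales with $E_F$, survives, and we absorb it into $E_b$. All the results for the pairs are then unchanged.

An electron of energy $\epsilon$ decays into a pair and a hole at the rate

$$
\Gamma(\epsilon)=\frac{\eta}{\pi}\int d\omega\,\vartheta(\omega)\,\big[n_B(\omega)+n_F(\omega-\epsilon)\big],\qquad
\vartheta={\rm Im}\int_0^\infty\! G\,d\epsilon'=-\arg(-z). \tag{18}
$$

Here $\eta=u^2A_0^2mm_b/2\pi$, and $A_0$ is the area of a mesh cell. We split the integral at $|\omega|=\omega_1$, with $r\ll\omega_1\ll T$.

In the inner region the bracket is $T/\omega$. Since $\ln[1-(1+ib)\omega/r]$ is analytic in the upper half plane, a semicircular contour gives $\pi T\ln(\sqrt{1+b^2}\,\omega_1/r)$.

In the outer region $\vartheta=\alpha+\frac\pi2\,{\rm sgn}\,\omega$, with $\alpha=\arctan(1/b)$. The Bose term gives $\pi T\ln(T/\omega_1)$. With $x=\epsilon/T$, the Fermi term gives $T[(\frac\pi2+\alpha)\ln(1+e^x)+(\frac\pi2-\alpha)\ln(1+e^{-x})]$. Adding the pieces,

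$$
\Gamma(\epsilon)=\eta T\Big[\ell+\ln\big(2\cosh\tfrac x2\big)+\frac{\alpha x}{\pi}+o(1)\Big]. \tag{19}
$$

This is the fast rate, $\Gamma_f=\eta T\ell$. It measures the transfer of charge from the Fermi surface to the reservoir, which CST conjectured to be linear in $T$. The term odd in $x$ makes the electrons a skewed marginal Fermi liquid of the type discussed in Ref. [24]. It has the same origin as the Hall angle of the pairs, for both vanish as $b\to\infty$.

For electrons of total density $n$ and cyclotron frequency $\omega_c$, the coefficients $\hat\sigma/e^2$, $-T\hat\beta/e$ and $-T\hat\zeta$ are the moments $j=0,1,2$ of

$$
\frac nm\int d\epsilon\,(-n_F')\,\frac{\epsilon^j}{\Gamma(\epsilon)+i\omega_c}. \tag{20}
$$

To leading order in $1/\ell$, the conductivity is $\sigma_e=ne^2/m\Gamma_f$, and $\zeta_{xx}$ and $\zeta_{xy}$ follow from the Wiedemann–Franz law. The odd term of (19), with $\langle x^2\rangle=\pi^2/3$, gives $\beta_{xx}=\pi\alpha\sigma_e/3e\ell$. These three coefficients dominate those of the pairs.

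The electron contributions to $\sigma_{xy}$ and $\beta_{xy}$ are of order $T^{-2}\ell^{-2}$ and $T^{-2}\ell^{-3}$, and are subleading. The field also alters $\Gamma_f$, by turning the integral over pair energies in (18) into a sum over Landau levels. This shifts $\ell$ by $-\psi(\tfrac12+1/h)-\ln h\simeq-h^2/24$, where $\psi$ is the digamma function. The resulting magnetoconductance, $\sigma_eh^2/24\ell$, is smaller than that of the pairs by a factor of order $\ell^{-2}$.

**TABLE I.** Leading weak-field transport coefficients of $H_o+H_1$ as $T\to0$ at $r_0=0$. The last two columns are taken from Ref. [4], where (?) marks provisional data. ${\cal L}_0=\pi^2/3e^2$.

| | Result | This work | CST | Expt. |
|---|---|---|---|---|
| $\sigma_{xx}$ | $\sigma_b+\sigma_e$ | $T^{-1}$ | $T^{-1}$ | $T^{-1}$ |
| $\sigma_{xy}$ | $\sigma_b\,\omega_H/3\Gamma_s$ | $T^{-3}$ | $T^{-3}$ | $T^{-3}$ |
| $\Delta\sigma_{xx}$ | $-(1+3b^2)\,\sigma_b\,\omega_H^2/6\Gamma_s^2$ | $T^{-5}$ | $T^{-5}$ | $T^{-5}$ |
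| $\beta_{xx}$ | $\pi\alpha\sigma_e/3e\ell$ | $T^{-1}\ell^{-2}$ | $T^{-1}$ | $T^{-1}$ |
| $\beta_{xy}$ | $-Me(1+3/b^2)\,\Omega/24\pi r$ | $T^{-2}$ | $T^{-2}$ | $T^{-3}$ (?) |
| $\zeta_{xx}$ | $-{\cal L}_0T\sigma_e$ | $\ell^{-1}$ | $T^{-1}$ | unknown |
| $\zeta_{xy}$ | $-{\cal L}_0T\sigma_e\,\omega_c/\Gamma_f$ | $T^{-1}\ell^{-2}$ | $T^{-2}$ | $T^{-1}$ (?) |

The ratio $y=\sigma_e/\sigma_b$ vanishes as $1/\ell$, so (14) remains the low-temperature limit of the full model. At finite $y$, $\rho$ is divided by $1+y$ and $\cot\theta_H$ is multiplied by it. The Kohler coefficient becomes $\tfrac32(1+3b^2)(1+y)-1$, up to terms of order $y/\ell$.

The thermopower $S=-\beta_{xx}/\sigma_{xx}$ depends on temperature only through $\ell$. The Hall Lorenz number is

$$
\frac{L_{xy}}{{\cal L}_0}=-\frac{\zeta_{xy}}{{\cal L}_0T\sigma_{xy}}
=3y\,\frac{\omega_c}{\omega_H}\,\frac{\Gamma_s}{\Gamma_f}\ \propto\ \frac{T}{\ell^2}. \tag{21}
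$$

It is small because the pairs that dominate the Hall current have energies of order $T^2/W$ and carry almost no heat. If the heat current is measured at zero electric current, $L_{xy}$ acquires a further term of order $T/\ell^2$ and a term $S^2$. The linear law then applies while $L_{xy}\gg S^2$.

Several experiments can test this picture. To first order in $B$, Eq. (7) gives

$$
\hat\sigma=2\sigma_b\,I\Big(\frac{i\omega_H-i\nu}{\Gamma_s}\Big),\qquad I(s)=\frac{(1+s)\ln(1+s)-s}{s^2}.
$$

Since $I=\tfrac12-\tfrac s6+\tfrac{s^2}{12}-\dots$, for $\nu\ll\Gamma_s$ we have

$$
\cot\theta_H(\nu)=\frac{3(1+y)\,\Gamma_s-i(2+3y)\,\nu}{\omega_H}. \tag{22}
$$

Apart from the slow variation of $y$, the imaginary part is independent of temperature. This is the signature that CST proposed to distinguish two lifetimes from skew scattering. Unlike their theory, ours also requires a narrow peak of width $\sim\Gamma_s$ in $\sigma_{xx}(\nu)$, on top of the broad electronic response. The Kohler coefficient cannot fall below $\tfrac12$. The value of about 1.6 reported for YBCO [2] would correspond to $b\approx0.5$ at $y=0$.

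We now discuss the limits of the model. The quadratic law (4) relies on $N\to\infty$. For a static pair field the baths give a potential

$$
-NT\sum_{\omega_n}\ln\Big[1+\frac{V^2|\phi|^2}{N(|\omega_n|+\Delta)^2}\Big],
$$

whose quartic term is repulsive and of order $1/N$. We estimate that it adds a term of order $T\ell/N$ to $r$. At finite $N$ the power laws should therefore end at a temperature proportional to $1/N$, up to a logarithm. We have not shown that a copper-oxide plane has such a small parameter.

Three features also disagree with the data. Like CST, we do not obtain the provisional $T^{-3}$ law for $\beta_{xy}$. Pair breaking adds a constant to $\cot\theta_H$, but adds a term $\propto\Gamma_0/T$ to the pair resistivity, so Matthiessen's rule does not hold. Finally, with one kind of pair the constant thermopower and the Hall coefficient have opposite signs, whereas both are positive in the hole-doped cuprates near optimal doping [25].

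In summary, we have derived two transport relaxation times from a gauge-invariant Hamiltonian containing a critical reservoir of charge. Equipartition and a Sommerfeld $T^2$ shift of the pair energy give the linear resistivity, the quadratic Hall cotangent and the modified Kohler rule as exact low-temperature laws of the large-$N$ theory. Electrons exchange charge with the reservoir at a nearly linear rate and carry the heat. Up to logarithms, this preserves the constant thermopower of the charge-conjugation theory and gives the $1/T$ thermal Hall conductivity that it could not.

---

[1] T. R. Chien, Z. Z. Wang and N. P. Ong, Phys. Rev. Lett. **67**, 2088 (1991).

[2] J. M. Harris *et al.*, Phys. Rev. Lett. **75**, 1391 (1995).

[3] P. W. Anderson, Phys. Rev. Lett. **67**, 2092 (1991).

[4] P. Coleman, A. J. Schofield and A. M. Tsvelik, Phys. Rev. Lett. **76**, 1324 (1996), cond-mat/9602001; see also cond-mat/9609009.

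[5] Y. Zhang, N. P. Ong, Z. A. Xu, K. Krishana, R. Gagnon and L. Taillefer, Phys. Rev. Lett. **84**, 2219 (2000).

[6] M. Matusiak, K. Rogacki and B. W. Veal, EPL **88**, 47005 (2009).

[7] B. P. Stojković and D. Pines, Phys. Rev. B **55**, 8576 (1997); L. B. Ioffe and A. J. Millis, Phys. Rev. B **58**, 11631 (1998).

[8] G. Kotliar, A. Sengupta and C. M. Varma, Phys. Rev. B **53**, 3573 (1996).

[9] S. A. Hartnoll and A. Karch, Phys. Rev. B **91**, 155126 (2015).

[10] S. Cremonini *et al.*, arXiv:1812.01040.

[11] A. A. Patel, H. Guo, I. Esterlis and S. Sachdev, Science **381**, 790 (2023).

[12] D. Valentinis, J. Schmalian, S. Sachdev and A. A. Patel, Phys. Rev. Research **8**, 013299 (2026).

[13] M. Blake and A. Donos, Phys. Rev. Lett. **114**, 021601 (2015).

[14] Y. Ahn, M. Baggioli, H.-S. Jeong and K.-Y. Kim, arXiv:2611.22985.

[15] L. G. Aslamazov and A. I. Larkin, Phys. Lett. A **26**, 238 (1968); A. Larkin and A. Varlamov, *Theory of Fluctuations in Superconductors* (Oxford, 2005).

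[16] S. Ullah and A. T. Dorsey, Phys. Rev. B **44**, 262 (1991); A. G. Aronov, S. Hikami and A. I. Larkin, Phys. Rev. B **51**, 3880 (1995).

[17] S. Tan and K. Levin, cond-mat/0302248.

[18] A. V. Lopatin, N. Shah and V. M. Vinokur, Phys. Rev. Lett. **94**, 037003 (2005); N. Shah and A. V. Lopatin, arXiv:0705.1890.

[19] For Hall and thermoelectric transport at related critical points, see D. Dalidovich and P. Phillips, cond-mat/0206324; D. Podolsky, A. Vishwanath, J. Moore and S. Sachdev, cond-mat/0510597.

[20] A. Banerjee, M. Grandadam, H. Freire and C. Pépin, arXiv:2009.09877; E. Pangburn *et al.*, arXiv:2301.07125.

[21] A. S. Alexandrov, A. M. Bratkovsky and N. F. Mott, Phys. Rev. Lett. **72**, 1734 (1994).

[22] L. Smrčka and P. Středa, J. Phys. C **10**, 2153 (1977); N. R. Cooper, B. I. Halperin and I. M. Ruzin, Phys. Rev. B **55**, 2344 (1997).

[23] I. Ussishkin, S. L. Sondhi and D. A. Huse, Phys. Rev. Lett. **89**, 287001 (2002).

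[24] A. Georges and J. Mravlje, Phys. Rev. Research **3**, 043132 (2021). A linear rate from Andreev scattering also appears in N. Bashan, E. Tulipman, S. A. Kivelson, J. Schmalian and E. Berg, "Extended strange metal regime from superconducting puddles" (2025).

[25] S. D. Obertelli, J. R. Cooper and J. L. Tallon, Phys. Rev. B **46**, 14928 (1992).
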